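\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Variational problems on long cylinders]{A short proof of a convergence
theorem for variational problems on long cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT: \ Let $u_\ell$ minimize $\int F(\grad u)-fu$ over
$W_0^{1,q}(\ell\omega_1\times\omega_2)$, where $\omega_1$ is an interval,
$f\in L^{q'}(\omega_2)$, and $F$ is uniformly convex of power $q$-type with
$q$-growth. Chipot, Mojsic and Roy proved that, on the inner half of the
cylinder, $u_\ell$ approaches the minimizer of the cross-sectional problem with
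an error $O(\ell^{-1/(q-1)})$ in energy. We derive their theorem from a single
pair of test functions. The proof uses no a priori bound on $\grad u_\ell$, no
Lipschitz estimate for $F$ and no iteration.

\section{Introduction}

Fix integers $1\le p\le n-1$ and bounded open sets $\omega_1\subset\R^p$,
$\omega_2\subset\R^{n-p}$, the first of which contains the origin and is star
shaped with respect to it. For $\ell>0$ put
$\Omega_\ell=\ell\omega_1\times\omega_2$, and write $X=(X_1,X_2)$ for its
points. A function of $X_1$ or of $X_2$ alone is also regarded as a function on
$\Omega_\ell$. Let $q\ge2$, $q'=\frac{q}{q-1}$ and $f\in L^{q'}(\omega_2)$.
\smallskip

\textit{Definition (Uniform convexity of power $q$-type)}: \ A convex function
$F:\R^n\to\R$ has this property when, for some $\alpha>0$,
\begin{equation}\label{convex}
2F\Big(\frac{\xi+\eta}{2}\Big)+\alpha|\xi-\eta|^q\le F(\xi)+F(\eta)
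\qquad\forall\,\xi,\eta\in\R^n .
\end{equation}

Throughout, $F$ is such a function, and there are $\lambda,\Lambda>0$ with
\begin{equation}\label{growth}
\lambda|\xi|^q\le F(\xi)\le\Lambda|\xi|^q\qquad\forall\,\xi\in\R^n .
\end{equation}
(Convexity is no extra assumption, since a locally bounded midpoint convex
function is convex.) No differentiability is required of $F$. The energies on
the cylinder and on its cross section are
$$
E_{\Omega_\ell}(u)=\int_{\Omega_\ell}F(\grad u)-fu,\qquad
E_{\omega_2}(u)=\int_{\omega_2}F(0,\grad_{X_2}u)-fu .
$$
By the direct method and strict convexity, there are unique functions
$u_\ell\in W_0^{1,q}(\Omega_\ell)$ and $u_\infty\in W_0^{1,q}(\omega_2)$ such
that
\begin{equation}\label{min}
E_{\Omega_\ell}(u_\ell)=\min_{W_0^{1,q}(\Omega_\ell)}E_{\Omega_\ell},\qquad
E_{\omega_2}(u_\infty)=\min_{W_0^{1,q}(\omega_2)}E_{\omega_2}.
\end{equation}
The question is how fast $u_\ell$ approaches $u_\infty$ as $\ell\to\infty$.
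\smallskip

Questions of this kind go back to Chipot and Rougirel \cite{CR}, and were first
studied through the Euler--Lagrange equation. We recall two results, from
\cite{CY} and \cite{CX}, in the case $p=1$. Neither is used below.

\begin{theorem}\emph{[Chipot--Yeressian]}
If $p=1$ and $F$ is a positive definite quadratic form, then
$$\int_{\Omega_{\ell/2}}|\grad(u_\ell-u_\infty)|^2\le Ae^{-B\ell}$$
with $A,B>0$ independent of $\ell$.
\end{theorem}

\begin{theorem}\emph{[Chipot--Xie]}
If $p=1$ and $F(\xi)=\frac1q|\xi|^q$, then
$$\int_{\Omega_{\ell/2}}|\grad(u_\ell-u_\infty)|^q\le A\ell^{-r}$$
with $A,r>0$ independent of $\ell$.
\end{theorem}

General integrands were treated in \cite{CMR}. The purpose of this note is to
give a short proof of the main result of that paper, \cite[Theorem 1.3]{CMR}.

\begin{theorem}\label{main}\emph{[Chipot--Mojsic--Roy]}
Let $p=1$ and $q\ge2$, and let $F$ satisfy \eqref{convex} and \eqref{growth}.
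There is a constant $A$ such that, for every $\ell>0$, the minimizers in
\eqref{min} satisfy
$$
\int_{\Omega_{\ell/2}}|\grad(u_\ell-u_\infty)|^q\le\frac{A}{\ell^{\frac1{q-1}}}.
$$
\end{theorem}

The proof in \cite{CMR} begins by showing, through averaging, that $u_\infty$
solves a minimization problem on $\Omega_\ell$. It then establishes a Lipschitz
estimate for $F$ and, by a stopping argument, a uniform bound for $\grad u_\ell$
on slabs of unit length. These are used to control the error made when $u_\ell$
and $u_\infty$ are glued across one slab. The outcome is a recursion
$a_k\le M(a_{k+1}-a_k)^{1/q}$, which is solved by a case distinction.

We keep two ideas of \cite{CMR}: the averaging, and the simultaneous testing of
both problems with functions that move $u_\ell$ and $u_\infty$ towards their
midpoint. The other steps disappear once the gluing is spread over a length of
order $\ell$ and both test functions are divided by $1+\delta$. Their gradients
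are then exact convex combinations of three vectors, one of which carries the
derivative of the cut-off. The division costs $O(\delta\ell)$ in energy, and the
cut-off term can be absorbed when $\delta$ is a suitable multiple of
$\ell^{-q'}$. This gives the rate $\ell^{1-q'}=\ell^{-1/(q-1)}$.

Shrinking a glued function to make room for the derivative of the cut-off is a
classical device in the relaxation and homogenization of convex integrals (for
this theory see \cite{M,CD}). The squared cut-off we use is the usual one from
Caccioppoli's inequality. Our contribution is to combine these devices with a
value of $\delta$ tuned to $\ell$.
\smallskip

The closest later work is that of Le Dret and Mokrane \cite{LM}, who also use
wide cut-offs, together with a gradient bound and an iteration lemma. They assume
two-sided bounds on $F(\xi)-F(0,\xi_{p+1},\dots,\xi_n)$ which force this
difference to be nonnegative. Their results therefore do not contain Theorem
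\ref{main}, which allows for instance $F(\xi)=|\xi|^2+\xi_1\xi_2$. Related
material appears in \cite{C1,C2}, which we have not been able to consult. The
only earlier proof of Theorem \ref{main} known to us is the original one. The
exponential rate obtained in \cite{CMR} for $q=2$, under a further hypothesis on
$F$, is a separate result and is not discussed here.
\smallskip

Section 2 contains the whole proof, which relies only on the inequalities of
Jensen and Poincar\'e. Section 3 records what the same computation gives for
$p>1$.

\section{Proof of Theorem \ref{main}}

We work in the linear space
$$
V_\ell=\big\{\,g+\psi\ \big|\ g\in W_0^{1,q}(\omega_2),\
\psi\in W_0^{1,q}(\Omega_\ell)\,\big\}\subset W^{1,q}(\Omega_\ell),
$$
which contains $u_\ell$ and $u_\infty$. Let $c_P>0$ be a Poincar\'e constant of
$\omega_2$, so that $\int_{\omega_2}|g|^q\le c_P\int_{\omega_2}|\grad_{X_2}g|^q$
for $g\in C_c^\infty(\omega_2)$. The following lemma holds for every $p$. Its
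first part is a version of \cite[Theorem 3.1]{CMR}.

\begin{lemma}\label{lem}
Let $\phi\in V_\ell$ and $0\le\rho\in C_c^\infty(\ell\omega_1)$. Then
\begin{gather}
E_{\Omega_\ell}(\phi)\ge|\ell\omega_1|\,E_{\omega_2}(u_\infty)
=E_{\Omega_\ell}(u_\infty),\label{jensen}\\
\int_{\Omega_\ell}\rho|\phi|^q\le c_P\int_{\Omega_\ell}\rho|\grad\phi|^q,
\label{poincare}
\end{gather}
and $\rho\phi\in W_0^{1,q}(\Omega_\ell)$.
\end{lemma}

\begin{proof}
Since $F$ is continuous and satisfies \eqref{growth}, all three assertions pass
to limits in $W^{1,q}(\Omega_\ell)$. So we may take $\phi=g+\psi$ with
$g\in C_c^\infty(\omega_2)$ and $\psi\in C_c^\infty(\Omega_\ell)$. Then
$\rho\phi\in C_c^\infty(\Omega_\ell)$, and \eqref{poincare} follows from
Poincar\'e's inequality for each $\phi(X_1,\cdot)$.

The mean $\bar\phi=\fint_{\ell\omega_1}\phi\,dX_1$ belongs to
$C_c^\infty(\omega_2)$. As $\psi$ has compact support,
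$\fint_{\ell\omega_1}\grad\phi\,dX_1=(0,\grad_{X_2}\bar\phi)$. Jensen's
inequality in $X_1$ and \eqref{min} now give
$E_{\Omega_\ell}(\phi)\ge|\ell\omega_1|E_{\omega_2}(\bar\phi)
\ge|\ell\omega_1|E_{\omega_2}(u_\infty)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Here $\omega_1$ is an open interval containing $0$, so we can fix
$\theta\in C_c^\infty(\omega_1)$ with $0\le\theta\le1$ and $\theta=1$ on
$\frac12\omega_1$. Put $\rho(X_1)=\theta(X_1/\ell)^2$ and
$K=(2\max|\grad\theta|)^q$. Since $q\ge2$ we have $\theta^q\le\theta^2$, whence
\begin{equation}\label{rho}
|\grad\rho|^q\le K\ell^{-q}\rho .
\end{equation}
Write $E=E_{\Omega_\ell}$, $w=u_\ell-u_\infty$ and $m=\frac12(u_\ell+u_\infty)$.
For $\delta>0$, to be chosen below, define
$$
\phi_1=\frac{u_\ell-\frac12\rho w}{1+\delta},\qquad
\phi_2=\frac{u_\infty+\frac12\rho w}{1+\delta}.
$$
By Lemma \ref{lem}, $\phi_1\in W_0^{1,q}(\Omega_\ell)$ and $\phi_2\in V_\ell$.
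Thus \eqref{min} and \eqref{jensen} yield
\begin{equation}\label{test}
E(u_\ell)+E(u_\infty)\le E(\phi_1)+E(\phi_2).
\end{equation}

The gradients of the test functions are the convex combinations
\begin{align*}
\grad\phi_1&=\frac{1-\rho}{1+\delta}\,\grad u_\ell+\frac{\rho}{1+\delta}\,\grad m
+\frac{\delta}{1+\delta}\Big(-\frac{w\grad\rho}{2\delta}\Big),\\
\grad\phi_2&=\frac{1-\rho}{1+\delta}\,\grad u_\infty+\frac{\rho}{1+\delta}\,\grad m
+\frac{\delta}{1+\delta}\Big(\frac{w\grad\rho}{2\delta}\Big).
\end{align*}
Using first the convexity of $F$ and \eqref{growth}, and then \eqref{convex}, we
get almost everywhere
\begin{align*}
(1+\delta)&\big\{F(\grad\phi_1)+F(\grad\phi_2)\big\}\\
&\le(1-\rho)\big\{F(\grad u_\ell)+F(\grad u_\infty)\big\}+2\rho F(\grad m)
+\Lambda(2\delta)^{1-q}|w\grad\rho|^q\\
&\le F(\grad u_\ell)+F(\grad u_\infty)-\alpha\rho|\grad w|^q
+\Lambda(2\delta)^{1-q}|w\grad\rho|^q .
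\end{align*}
Subtract $(1+\delta)f(\phi_1+\phi_2)=f(u_\ell+u_\infty)$ and integrate over
$\Omega_\ell$. By \eqref{test} the left side becomes at least
$(1+\delta)\{E(u_\ell)+E(u_\infty)\}$, so that
$$
\alpha\int_{\Omega_\ell}\rho|\grad w|^q\le-\delta\big\{E(u_\ell)+E(u_\infty)\big\}
+\Lambda(2\delta)^{1-q}\int_{\Omega_\ell}|w\grad\rho|^q .
$$
We bound the first term on the right by \eqref{jensen}, and the second by
\eqref{rho} and \eqref{poincare}:
$$
\alpha\int_{\Omega_\ell}\rho|\grad w|^q
\le2\delta\,|\ell\omega_1|\,|E_{\omega_2}(u_\infty)|
+\frac{\Lambda Kc_P}{(2\delta)^{q-1}\ell^{q}}\int_{\Omega_\ell}\rho|\grad w|^q .
$$
Choose $2\delta=(2\Lambda Kc_P/\alpha)^{\frac1{q-1}}\ell^{-q'}$. The coefficient
of the last integral is then $\alpha/2$, and therefore
\begin{equation}\label{final}
\int_{\Omega_\ell}\rho|\grad w|^q\le
\frac2\alpha\Big(\frac{2\Lambda Kc_P}{\alpha}\Big)^{\frac1{q-1}}
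|E_{\omega_2}(u_\infty)|\;\frac{|\ell\omega_1|}{\ell^{q'}} .
\end{equation}
Since $\rho=1$ on $\Omega_{\ell/2}$ and
$|\ell\omega_1|\,\ell^{-q'}=|\omega_1|\,\ell^{-\frac1{q-1}}$, the theorem is
proved.
\end{proof}

\section{An additional result}

The assumption $p=1$ served only to construct $\theta$ and to evaluate
$|\ell\omega_1|$. For cylinders that grow in several directions we obtain the
following.

\begin{proposition}
Let $1\le p\le n-1$ and $q\ge2$, let $F$ satisfy \eqref{convex} and
\eqref{growth}, and let $\omega'$ be a compact subset of $\omega_1$. There is a
constant $A$ such that, for every $\ell>0$,
$$
\int_{\ell\omega'\times\omega_2}|\grad(u_\ell-u_\infty)|^q\le A\,\ell^{\,p-q'} .
$$
\end{proposition}

\begin{proof}
Take $\theta\in C_c^\infty(\omega_1)$ with $0\le\theta\le1$ and $\theta=1$ on
$\omega'$. The derivation of \eqref{final} is unchanged, and now
$|\ell\omega_1|=\ell^p|\omega_1|$.
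\end{proof}

Thus, if $|\omega'|>0$, the mean value of $|\grad(u_\ell-u_\infty)|^q$ over
$\ell\omega'\times\omega_2$ is $O(\ell^{-q'})$ for every $p$. Because $q'\le2$,
the bound on the integral itself tends to zero only when $p=1$.

\end{document}
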